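\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{d\times d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Quasiconvex elastodynamics: a short proof]{Quasiconvex elastodynamics:
a short proof of weak-strong uniqueness for measure-valued solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

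\begin{abstract}
A short proof is given of the theorem of Koumatos and Spirito that a dissipative
measure-valued solution of elastodynamics with a strongly quasiconvex stored energy
coincides with the classical solution having the same data. The underlying G\aa rding
inequality is obtained by averaging the quasiconvexity inequality over the translates
of one cut-off function. It is then transferred to Young measures by a single truncation
in space-time.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q=\Rd/\mathbb{Z}^d$ be the flat torus and let $Q_T=(0,T)\times Q$, where
$0<T<\infty$. The velocity $u:Q_T\to\Rd$ and the deformation gradient $F:Q_T\to\Rdd$ of a
hyperelastic body with stored energy $W$ and stress $S=DW$ evolve according to
\begin{equation}\label{eq:cl}
\begin{aligned}
\partial_t u-\dv S(F)&=0,\\
\partial_t F-\nabla u&=0,\\
(u,F)|_{t=0}&=(u^0,F^0),
\end{aligned}
\end{equation}
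where $F^0$, and therefore $F$ at all later times, is a gradient. This article concerns
weak-strong uniqueness for \eqref{eq:cl} among measure-valued solutions, a notion that
goes back to DiPerna \cite{DiPerna}.

For convex energies, results of this kind follow from the relative entropy method, see
\cite{BDS,DafBook}. Convexity is too restrictive for elasticity, and several weaker
conditions have been studied. Dafermos \cite{Daf86} treated rank-one convex energies, for
weak solutions with small local oscillations. Demoulini, Stuart \& Tzavaras \cite{DST}
treated polyconvex energies and measure-valued solutions. Koumatos \& Spirito \cite{KS}
then proved weak-strong uniqueness of measure-valued solutions for strongly quasiconvex
$W$. Their insight was that the relative entropy need not be positive pointwise: a
G\aa rding-type inequality for its integral is enough.

Most of \cite{KS} is devoted to this inequality, and the argument has two parts. For
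Sobolev maps, the inequality is proved by contradiction, using methods from the theory of
strong local minimisers \cite{GM,CC,CCK}. A violating sequence is normalised and split into
an oscillating and a concentrating part, and the first of these is compared with the
second variation. To reach measure-valued solutions, the generating sequence is rescaled
around almost every time and replaced by an equiintegrable one. The extensions to
$\mathcal A$-quasiconvex entropies \cite{KV} and to thermoelasticity \cite{GKV} build on
the same methods.

Here each part is replaced by a direct estimate. For the first, we cut the test map off
to a ball of radius $r$ across a layer of width $r^2$, apply quasiconvexity, and integrate
over the centre of the ball. Freezing the coefficients costs $O(r)$, and so does the
layer, because each point lies in it for only a fraction $O(r)$ of the balls that contain
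the point. For the second, we truncate the generating sequence at a fixed height and
project it onto gradients. The Cauchy--Schwarz inequality shows that the projection
changes it little in $L^p$. Integrating over an arbitrary time interval then makes it
unnecessary to generate the time slices of the Young measure. In addition, we put the
lower-order term in $L^1$, where the second equation of \eqref{eq:cl} controls it at once.
Thus the proof needs no contradiction argument, second variation, decomposition lemma or
rescaling in time. It rests on the basic properties of Young measures, Poincar\'e's
inequality, Rellich's theorem and the $L^q$ boundedness of the Riesz transforms.

The theorem, and the plan of combining relative entropy with a G\aa rding inequality,
belong to \cite{KS}. Freezing coefficients on small sets is Zhang's idea \cite{Zhang}, and
it is combined with cut-offs, along sequences, in \cite{CCK} and \cite[Section 5]{KS}.
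Averaging over the position of a cut-off is an old device, a continuous form of De Giorgi's
slicing, see \cite{Marcellini}. Truncation followed by projection comes from Kristensen
\cite{Kristensen} and Fonseca \& M\"uller \cite{FM}, and is also used in \cite{KS}. Finally,
a footnote in \cite{KV} reports that Campos Cordero and Kristensen obtained a similar
G\aa rding inequality by a different method. We have not seen their argument, and we claim
no priority for the fixed-time estimate, Theorem \ref{thm:garding}, taken by itself.

Section \ref{sec:prelim} fixes the notation and the assumptions on $W$, and Section
\ref{sec:solutions} defines the solutions. Section \ref{sec:main} states the main theorem
and deduces it from the G\aa rding inequality, which is proved in Section
\ref{sec:garding}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
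The dimension $d$ is arbitrary and $p\geq2$ is fixed. Functions on $Q$ are identified with
periodic functions on $\Rd$. We write $\|\cdot\|_q$ for the norm of $L^q(Q)$, and
$H^{-1}(Q)$ for the dual of the space of zero-average functions in $H^1(Q)$. For a number,
vector or matrix $\xi$ we set
\[
V(\xi)=(|\xi|^2+|\xi|^p)^{1/2}.
\]

If $\ph_\delta(x)$ is the average of $\ph\in W^{1,p}(Q)$ over the ball $B_\delta(x)$,
$\delta<1/2$, then $\|\ph-\ph_\delta\|_s\leq\delta\|\nabla\ph\|_s$ and
$\|\ph_\delta\|_s\leq|B_\delta|^{-1}\|\ph\|_1$ for $s=2$ and $s=p$. Hence, for every
$\eps>0$,
\begin{equation}\label{eq:interp}
\int_Q V(\ph)^2\leq\eps\int_Q V(\nabla\ph)^2+C_\eps V(\|\ph\|_1)^2 .
\end{equation}

For a matrix field $Z$ on $Q$, let $\Delta^{-1}\dv Z$ be the zero-average solution $\psi$
of $\Delta\psi=\dv Z$, and put $\PP Z=\nabla\psi$. Then $\PP\nabla\ph=\nabla\ph$. The
entries of $\PP$ are products of periodic Riesz transforms, so that, see
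\cite[Chapters VI and VII]{SW},
\begin{equation}\label{eq:CZ}
\|\PP Z\|_q\leq C_q\|Z\|_q\qquad\text{for }1<q<\infty.
\end{equation}

\subsection{Quasiconvexity}
Throughout, $W:\Rdd\to\R$ satisfies the following, with positive constants $c_0,c,c'$:
\begin{itemize}
\item[(H1)] $W\in C^3(\Rdd)$;
\item[(H2)] $W$ is strongly quasiconvex: for all $z\in\Rdd$ and $\ph\in W^{1,\infty}(Q)$,
\[
\int_Q\big[W(z+\nabla\ph)-W(z)\big]\geq c_0\int_Q V(\nabla\ph)^2;
\]
\item[(H3)] $|W(\xi)|\leq c(1+|\xi|^p)$;
\item[(H4)] $W(\xi)\geq c'|\xi|^p-c$.
\end{itemize}
These are the hypotheses of \cite{KS}, except that the restriction $d=2,3$ and the growth
condition on $D^2W$ imposed there are not needed. Define
\[
G(z,\xi)=W(z+\xi)-W(z)-S(z):\xi,
\]
and observe that the derivative of $G$ in $z$ is the relative stress,
\begin{equation}\label{eq:DzG}
D_zG(z,\xi)=S(z+\xi)-S(z)-DS(z)\xi .
\end{equation}

\begin{lemma}\label{lem:G}
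For each $K>0$ there is $C=C(W,K)$ such that, whenever $|z|\leq K$,
\begin{itemize}
\item[(a)] $|D_\xi G(z,\xi)|\leq C(1+|\xi|^{p-1})$ for all $\xi\in\Rdd$;
\item[(b)] $|G(z,\xi)|+|D_zG(z,\xi)|\leq CV(\xi)^2$ for all $\xi\in\Rdd$;
\item[(c)] $\int_Q G(z,\nabla\ph)\geq c_0\int_Q V(\nabla\ph)^2$ for all
$\ph\in W^{1,p}(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing (H2) with sawtooth functions of one coordinate shows that $W$ is convex in each
direction $e=e_i\otimes e_\alpha$. With $s=1+|\xi|$, convexity and (H3) give
\[
\pm S(\xi):e\leq s^{-1}\big[W(\xi\pm se)-W(\xi)\big]\leq C(1+|\xi|^{p-1}).
\]
This proves (a), since $D_\xi G=S(z+\xi)-S(z)$. For $|\xi|\leq1$, (b) is Taylor's formula
for $W$ and for $S$. For $|\xi|\geq1$, each term in $G$ and in \eqref{eq:DzG} is bounded by
$C|\xi|^p$. Part (c) follows from (H2), the identity $\int_Q\nabla\ph=0$, and density,
using (H3).
\end{proof}

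\subsection{Young measures}
Let $(u^n,F^n)$ be bounded in $L^2(Q_T)\times L^p(Q_T)$. The sequence generates the
Young measure $\nu=(\nu_{t,x})$, a weakly-$*$ measurable family of probability measures in
the variables $(\lambda,\xi)\in\Rd\times\Rdd$, if
\begin{equation}\label{eq:YM}
\int_{Q_T}f(t,x,u^n,F^n)\longrightarrow\int_{Q_T}\langle\nu_{t,x},f(t,x,\lambda,\xi)\rangle
\end{equation}
for every bounded $f$ that is measurable in $(t,x)$ and continuous in $(\lambda,\xi)$. In
that case $(u^n,F^n)$ converges weakly to
$(\langle\nu,\lambda\rangle,\langle\nu,\xi\rangle)$, and
\begin{equation}\label{eq:moment}
\int_{Q_T}\langle\nu,|\lambda|^2+|\xi|^p\rangle<\infty .
\end{equation}
For these standard facts see \cite[Chapter 6]{Pedregal}.

\section{Definition of measure-valued solutions}\label{sec:solutions}

The energy density of \eqref{eq:cl} is $\eta(\lambda,\xi)=\frac12|\lambda|^2+W(\xi)$. We
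take $u^0\in L^2(Q)$ and $F^0=\nabla y^0$ with $y^0\in W^{1,p}(Q)$, and use the solution
concept of \cite{KS}.

\begin{definition}\label{def:mvs}
A \emph{dissipative measure-valued solution} of \eqref{eq:cl} is a triple $(u,F,\nu)$ with
the following properties.
\begin{enumerate}
\item \emph{Integrability.} We have $u=\langle\nu,\lambda\rangle\in L^\infty(0,T;L^2(Q))$
and $F=\langle\nu,\xi\rangle\in L^\infty(0,T;L^p(Q))$.
\item \emph{Equations.} For all $\phi,\Phi\in C^\infty_c([0,T)\times Q)$,
\begin{align}
\int_Q u^0\cdot\phi(0)+\int_{Q_T}u\cdot\partial_t\phi
 &=\int_{Q_T}\langle\nu,S(\xi)\rangle:\nabla\phi,\label{eq:mv1}\\
\int_Q F^0:\Phi(0)+\int_{Q_T}F:\partial_t\Phi
 &=\int_{Q_T}u\cdot\dv\Phi.\label{eq:mv2}
\end{align}
\item \emph{Generation.} The measure $\nu$ is generated by a sequence $(u^n,F^n)$, where
$F^n=\nabla y^n$ and $y^n(t)$ has zero average, such that $\int_Q\eta(u^n,F^n)\,dx$ is
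bounded in $L^\infty(0,T)$ and $\partial_tF^n$ is bounded in $L^\infty(0,T;H^{-1}(Q))$.
\item \emph{Energy inequality.} There is a nonnegative Radon measure $\gamma$ on $Q_T$
such that, for all nonnegative $\theta\in C^1_c([0,T))$,
\begin{equation}\label{eq:energy}
\theta(0)\int_Q\eta(u^0,F^0)+\int_{Q_T}\dot\theta\,\langle\nu,\eta\rangle
+\int_{Q_T}\dot\theta\,d\gamma\geq0.
\end{equation}
\end{enumerate}
\end{definition}

By (H4), $(y^n)$ is bounded in $L^\infty(0,T;W^{1,p}(Q))$. The operator $\Delta^{-1}\dv$
maps $H^{-1}(Q)$ boundedly into $L^2(Q)$, as Fourier series show, so
$\partial_ty^n=\Delta^{-1}\dv\partial_tF^n$ is bounded in $L^\infty(0,T;L^2(Q))$. Thus
$(y^n)$ is bounded in $H^1(Q_T)$, and Rellich's theorem gives
\begin{equation}\label{eq:strong}
y^n\to y\quad\text{in }L^2(Q_T),\qquad\text{where }\nabla y=F\text{ and }\int_Qy(t)=0.
\end{equation}

A \emph{classical solution} is a Lipschitz pair $(\bar u,\bar F)$ on $[0,T]\times Q$ that
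satisfies \eqref{eq:cl} almost everywhere. Its energy is constant in time, because
$\partial_t\eta(\bar u,\bar F)=\dv(S(\bar F)^T\bar u)$. Also
$\bar F(t)=F^0+\nabla\int_0^t\bar u$, so we may write $\bar F=\nabla\bar y$ with
$\bar y(t)$ of zero average.

\begin{remark}
The requirement that the $F^n$ be gradients is stated in the introduction of \cite{KS} and
used in its proofs, and we have made it explicit in (3). It cannot be dropped. For $d=2$
and $p=4$, the energy $W(\xi)=|\xi|^2+|\xi|^4-6\det\xi+2$ satisfies (H1)--(H4) and
$W(\pm I)=W(0)$. The sequence $u^n=0$, $F^n=\operatorname{sgn}(\sin2\pi nx_1)I$ generates
$\nu=\frac12(\delta_{(0,I)}+\delta_{(0,-I)})$, which meets all the other conditions with
zero initial data.
\end{remark}

\section{Main result}\label{sec:main}

\begin{Theorem}[Koumatos \& Spirito]\label{thm:main}
Assume {\rm(H1)--(H4)}. Let $(\bar u,\bar F)\in W^{1,\infty}([0,T]\times Q)$ be a classical
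solution of \eqref{eq:cl}, and let $(u,F,\nu)$ be a dissipative measure-valued solution
with the same initial data. Then
\[
\nu_{t,x}=\delta_{(\bar u(t,x),\bar F(t,x))}\quad\text{and}\quad(u,F)=(\bar u,\bar F)
\qquad\text{a.e. in }Q_T,
\]
and $\gamma=0$.
\end{Theorem}

Let $K$ bound the supremum norms and Lipschitz constants of $\bar u$ and $\bar F$. We
compare the two solutions through the relative entropy and the squared distance,
\begin{align*}
\mathcal E(t)&=\int_Q\big\langle\nu_{t,x},\tfrac12|\lambda-\bar u|^2
 +G(\bar F,\xi-\bar F)\big\rangle\,dx,\\
\mathcal D(t)&=\int_Q\big\langle\nu_{t,x},|\lambda-\bar u|^2
 +V(\xi-\bar F)^2\big\rangle\,dx.
\end{align*}
Both belong to $L^1(0,T)$, by \eqref{eq:moment} and Lemma \ref{lem:G}(b). The next
proposition, proved in Section \ref{sec:garding}, takes the place of convexity.

\begin{proposition}\label{prop:main}
There is $C_0=C_0(W,K)$ such that, for almost every $t\in(0,T)$,
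\[
\frac{c_0}2\int_Q\langle\nu_{t,x},V(\xi-\bar F)^2\rangle\,dx
\leq\int_Q\langle\nu_{t,x},G(\bar F,\xi-\bar F)\rangle\,dx
+C_0V\big(\|y(t)-\bar y(t)\|_1\big)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{Step 1}: \emph{the relative entropy inequality.}
Expanding the definition of $\mathcal E$ and using the conservation of energy for
$(\bar u,\bar F)$, we have
\begin{equation}\label{eq:E}
\begin{gathered}
\mathcal E(t)=\int_Q\langle\nu_{t,x},\eta\rangle\,dx-\int_Q\eta(u^0,F^0)\,dx-L(t),\\
L(t):=\int_Q\big[\bar u\cdot(u-\bar u)+S(\bar F):(F-\bar F)\big]\,dx.
\end{gathered}
\end{equation}
Let $0\leq\omega\in C_c(0,T)$ and $\theta(t)=\int_t^T\omega$. By mollification,
\eqref{eq:mv1} and \eqref{eq:mv2} hold for Lipschitz test functions that vanish near $t=T$.
Subtract from them the same identities for $(\bar u,\bar F)$, take $\phi=\theta\bar u$ and
$\Phi=\theta S(\bar F)$, and add. Since $\partial_t\bar u=\dv S(\bar F)$, the two terms
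containing $(u-\bar u)\cdot\dv S(\bar F)$ cancel. Since
$\partial_tS(\bar F)=DS(\bar F)\nabla\bar u$ and $DS$ is symmetric, what remains is, by
\eqref{eq:DzG},
\[
-\int_0^T\omega L\,dt
=\int_{Q_T}\theta\,\nabla\bar u:\langle\nu,D_zG(\bar F,\xi-\bar F)\rangle
\leq C\int_0^T\theta\,\mathcal D\,dt,
\]
where the inequality is Lemma \ref{lem:G}(b). Together with \eqref{eq:energy},
\eqref{eq:E} and Fubini's theorem, this gives
\begin{equation}\label{eq:rel}
\int_0^T\omega\,\mathcal E\,dt+\int_{Q_T}\omega\,d\gamma
\leq C\int_0^T\omega(t)\int_0^t\mathcal D(s)\,ds\,dt .
\end{equation}
As $\omega\geq0$ is arbitrary and $\gamma\geq0$, we obtain
$\mathcal E(t)\leq C\int_0^t\mathcal D$ for almost every $t$.

\underline{Step 2}: \emph{the lower-order term.}
Put $w(t)=\int_0^t(u-\bar u)\,ds$. By \eqref{eq:mv2}, $\nabla(y-\bar y)=\nabla w$, so
$y-\bar y=w-\int_Qw$. Hence, by the Cauchy--Schwarz and Jensen inequalities,
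\[
\|y(t)-\bar y(t)\|_1^2\leq\|w(t)\|_2^2\leq T\int_0^t\|u-\bar u\|_2^2\,ds
\leq T\int_0^t\mathcal D\,ds .
\]
In particular the left-hand side is bounded on $(0,T)$. Since $p\geq2$, it follows that
$V(\|y(t)-\bar y(t)\|_1)^2\leq C\int_0^t\mathcal D$.

\underline{Step 3}: \emph{conclusion.}
Proposition \ref{prop:main} and the two steps above yield, for almost every $t$,
\[
\tfrac12\min\{1,c_0\}\,\mathcal D(t)
\leq\mathcal E(t)+C_0V\big(\|y(t)-\bar y(t)\|_1\big)^2\leq C\int_0^t\mathcal D\,ds .
\]
By Gr\"onwall's lemma $\mathcal D=0$ almost everywhere, which means that
$\nu=\delta_{(\bar u,\bar F)}$. Then $\mathcal E=0$, and \eqref{eq:rel} gives $\gamma=0$.
\end{proof}

\section{A G\aa rding-type inequality for quasiconvex functions}\label{sec:garding}

We first prove the inequality for a single Sobolev map. The equations play no role in
this statement.

\begin{Theorem}\label{thm:garding}
For each $K>0$ there is $C_0=C_0(W,K)$ with the following property. If $H:Q\to\Rdd$ is
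$K$-Lipschitz and $|H|\leq K$, then for all $\ph\in W^{1,p}(Q)$,
\[
\frac{c_0}2\int_QV(\nabla\ph)^2\leq\int_QG(H(x),\nabla\ph)+C_0V(\|\ph\|_1)^2 .
\]
\end{Theorem}

\begin{proof}
Let $g(z,\xi)=G(z,\xi)-c_0V(\xi)^2$. For $0<r<1/2$ and $a\in Q$, define
\[
\rho_a(x)=\min\big\{1,\;r^{-2}(r-|x-a|)_+\big\},\qquad
A_r(a)=B_r(a)\setminus B_{r-r^2}(a),
\]
where $|x-a|$ is the distance on the torus. Then $|\nabla\rho_a|\leq r^{-2}$, and the
layer $A_r(a)$ has relative volume $|A_r|/|B_r|=1-(1-r)^d\leq dr$. We claim that, for
almost every $x$,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
g\big(H(a),\nabla(\rho_a\ph)\big)
&\leq\one_{B_r(a)}\big[g(H(x),\nabla\ph)+CrV(\nabla\ph)^2\big]\\
&\quad+C\,\one_{A_r(a)}\big[V(\nabla\ph)^2+r^{-2p}V(\ph)^2\big],
\end{aligned}
\end{equation}
with $C=C(W,K)$. By Lemma \ref{lem:G}(b) we have $|g|+|D_zg|\leq CV(\xi)^2$ for
$|z|\leq K$. Outside $B_r(a)$, both sides of \eqref{eq:pointwise} vanish. In
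$B_{r-r^2}(a)$ we have $\nabla(\rho_a\ph)=\nabla\ph$ and $|H(x)-H(a)|\leq Kr$, so the bound
on $D_zg$ proves the claim. In $A_r(a)$ we have
$|\nabla(\rho_a\ph)|\leq|\nabla\ph|+r^{-2}|\ph|$, so the bound on $g$, applied to both of
its occurrences, proves the claim.

By Lemma \ref{lem:G}(c), the left-hand side of \eqref{eq:pointwise} has nonnegative
integral in $x$ for each $a$. Integrate the right-hand side over $x\in Q$ and $a\in Q$,
and divide by $|B_r|$. For fixed $x$, the two indicator functions have integrals $|B_r|$
and $|A_r|$ in $a$. Therefore, with $C_1=C_1(W,K)$,
\[
0\leq\int_Qg(H(x),\nabla\ph)+C_1r\int_QV(\nabla\ph)^2+C_1r^{1-2p}\int_QV(\ph)^2 .
\]
Fix $r$ so that $C_1r\leq c_0/4$, and apply \eqref{eq:interp} with
$C_1r^{1-2p}\eps=c_0/4$.
\end{proof}

It remains to pass to the Young measure. The sequence $(|\nabla y^n|^p)$ may concentrate,
and Definition \ref{def:mvs} does not relate this concentration to $\gamma$. We therefore
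truncate before taking the limit.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\ph^n=y^n-\bar y$, which has zero average and is bounded in
$L^\infty(0,T;W^{1,p}(Q))$. For $M\geq1$ let $\tau_M(\xi)=\xi\min\{1,M/|\xi|\}$, with
$\tau_M(0)=0$. For almost every $t$ define
\[
Z=\tau_M(\nabla\ph^n),\qquad\psi=\Delta^{-1}\dv Z,\qquad\text{so that }\nabla\psi=\PP Z .
\]
We suppress the dependence of $Z$ and $\psi$ on $n$ and $M$. The constants below do not
depend on $n$, $M$ or $t$. By \eqref{eq:CZ}, $Z$ and $\nabla\psi$ are bounded in
$L^\infty(0,T;L^p(Q))$ uniformly in $n$ and $M$.

\underline{Step 1}: \emph{the truncation is nearly a gradient.}
Let $q_\pm=p\pm\frac12$ and note that $q_->1$. For almost every $t$,
\[
\int_Q|Z-\nabla\ph^n|^{q_-}\leq\int_{\{|\nabla\ph^n|>M\}}|\nabla\ph^n|^{q_-}
\leq M^{-1/2}\int_Q|\nabla\ph^n|^p\leq CM^{-1/2}.
\]
Since $\nabla\psi-\nabla\ph^n=\PP(Z-\nabla\ph^n)$, it follows from \eqref{eq:CZ} and
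Poincar\'e's inequality that
\begin{equation}\label{eq:low}
\|\nabla\psi-Z\|_{q_-}^{q_-}+\|\psi-\ph^n\|_1^{q_-}\leq CM^{-1/2}.
\end{equation}
The Cauchy--Schwarz inequality, \eqref{eq:low} and \eqref{eq:CZ} with $q=q_+$ now give
\[
\Big(\int_{Q_T}|\nabla\psi-Z|^p\Big)^2
\leq\int_{Q_T}|\nabla\psi-Z|^{q_-}\int_{Q_T}|\nabla\psi-Z|^{q_+}
\leq C\int_{Q_T}M^{-1/2}|Z|^{q_+}.
\]
By \eqref{eq:YM}, the last integral converges as $n\to\infty$ to
\[
\int_{Q_T}\big\langle\nu,\,M^{-1/2}|\tau_M(\xi-\bar F)|^{p+1/2}\big\rangle .
\]
The function inside the bracket is at most $|\xi-\bar F|^p$ and tends to zero pointwise as
$M\to\infty$. By \eqref{eq:moment} and dominated convergence,
\begin{equation}\label{eq:close}
\lim_{M\to\infty}\limsup_{n\to\infty}\|\nabla\psi-Z\|_{L^p(Q_T)}=0 .
\end{equation}

\underline{Step 2}: \emph{passage to the limit.}
Let $h(z,\xi)=G(z,\xi)-\frac{c_0}2V(\xi)^2$, and let $I\subset(0,T)$ be an interval.
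Theorem \ref{thm:garding}, applied to $H=\bar F(t)$ and $\psi(t)$ and integrated over $I$,
reads
\[
0\leq\int_I\int_Qh(\bar F,\nabla\psi)+C_0\int_IV(\|\psi\|_1)^2 .
\]
In the first term we replace $\nabla\psi$ by $Z$, using H\"older's inequality and the bound
$|D_\xi h|\leq C(1+|\xi|^{p-1})$ from Lemma \ref{lem:G}(a). In the second we replace $\psi$
by $y-\bar y$, using \eqref{eq:low} and the fact that $V^2$ is Lipschitz on bounded sets.
The result is
\begin{align*}
0&\leq\int_I\int_Qh(\bar F,Z)+C_0\int_IV(\|y-\bar y\|_1)^2\\
&\quad+C\Big(\|\nabla\psi-Z\|_{L^p(Q_T)}+M^{-1/(2q_-)}+\|y^n-y\|_{L^1(Q_T)}\Big).
\end{align*}
Let $n\to\infty$ and then $M\to\infty$. The second line disappears, by \eqref{eq:close} and
\eqref{eq:strong}. In the first term, the limit in $n$ is given by \eqref{eq:YM} for the
bounded integrand $\one_I(t)\,h(\bar F,\tau_M(\xi-\bar F))$. The limit in $M$ is given by
dominated convergence, since this integrand is bounded in modulus by
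$CV(\xi-\bar F)^2$. Hence
\[
0\leq\int_I\Big[\int_Q\langle\nu_{t,x},h(\bar F,\xi-\bar F)\rangle\,dx
+C_0V\big(\|y(t)-\bar y(t)\|_1\big)^2\Big]\,dt .
\]
The expression in square brackets is in $L^1(0,T)$ and $I$ is arbitrary. It is therefore
nonnegative for almost every $t$, which is the assertion.
\end{proof}

\begin{thebibliography}{99}
\frenchspacing

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr.,
\emph{Weak-strong uniqueness for measure-valued solutions},
Comm. Math. Phys. \textbf{305} (2011), 351--361.

\bibitem{CC} J. Campos Cordero,
\emph{Boundary regularity and sufficient conditions for strong local minimizers},
J. Funct. Anal. \textbf{272} (2017), 4513--4587.

\bibitem{CCK} J. Campos Cordero and K. Koumatos,
\emph{Necessary and sufficient conditions for the strong local minimality of $C^1$
extremals on a class of non-smooth domains},
ESAIM Control Optim. Calc. Var. \textbf{26} (2020), paper 49.

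\bibitem{Daf86} C. M. Dafermos,
\emph{Quasilinear hyperbolic systems with involutions},
Arch. Rational Mech. Anal. \textbf{94} (1986), 373--389.

\bibitem{DafBook} C. M. Dafermos,
\emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{DST} S. Demoulini, D. M. A. Stuart and A. E. Tzavaras,
\emph{Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex
elastodynamics}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 927--961.

\bibitem{DiPerna} R. J. DiPerna,
\emph{Measure-valued solutions to conservation laws},
Arch. Rational Mech. Anal. \textbf{88} (1985), 223--270.

\bibitem{FM} I. Fonseca and S. M\"uller,
\emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures},
SIAM J. Math. Anal. \textbf{30} (1999), 1355--1390.

\bibitem{GKV} M. Galanopoulou, K. Koumatos and A. Vikelis,
\emph{Weak-strong uniqueness for measure-valued solutions to the equations of quasiconvex
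adiabatic thermoelasticity}, arXiv:2109.15151.

\bibitem{GM} Y. Grabovsky and T. Mengesha,
\emph{Sufficient conditions for strong local minima: the case of $C^1$ extremals},
Trans. Amer. Math. Soc. \textbf{361} (2009), 1495--1541.

\bibitem{KS} K. Koumatos and S. Spirito,
\emph{Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions},
Comm. Pure Appl. Math. \textbf{72} (2019), 1288--1320; arXiv:1707.08368.

\bibitem{KV} K. Koumatos and A. Vikelis,
\emph{$\mathcal A$-quasiconvexity, G\aa rding inequalities and applications in PDE
constrained problems in dynamics and statics}, arXiv:2005.12803.

\bibitem{Kristensen} J. Kristensen,
\emph{Lower semicontinuity in spaces of weakly differentiable functions},
Math. Ann. \textbf{313} (1999), 653--710.

\bibitem{Marcellini} P. Marcellini,
\emph{Approximation of quasiconvex functions, and lower semicontinuity of multiple
integrals}, Manuscripta Math. \textbf{51} (1985), 1--28.

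\bibitem{Pedregal} P. Pedregal,
\emph{Parametrized Measures and Variational Principles}, Birkh\"auser, 1997.

\bibitem{SW} E. M. Stein and G. Weiss,
\emph{Introduction to Fourier Analysis on Euclidean Spaces},
Princeton University Press, 1971.

\bibitem{Zhang} K. Zhang,
\emph{Remarks on quasiconvexity and stability of equilibria for variational integrals},
Proc. Amer. Math. Soc. \textbf{114} (1992), 927--930.

\end{thebibliography}

\end{document}
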